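\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ham}{{\mathcal H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\pa}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\title{Non-Hermitian dynamics of Hagedorn wavepackets\\ from a single Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
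We give a short proof of the theorem of Lasser, Schubert and Troppmann on the evolution of Hagedorn wavepackets under complex quadratic Hamiltonians. One Gaussian with a complex centre is differentiated along the classical flow and along a ray in phase space. The theorem then follows by a substitution, for all excited states at once. The argument also covers wavepackets centred away from the origin, where it reveals an additional shift in the polynomials.
\end{abstract}

\section{Introduction}

A real quadratic Hamiltonian maps each Hagedorn wavepacket to a wavepacket of the same index \cite{Hag98}. With gain or loss this is no longer true, and states of lower order appear. We consider this effect for the Schr\"odinger equation
\begin{equation}\label{eq:schro}
\ui\veps\pa_t\psi(t)=\Op[\ham_t]\psi(t)\ ,\qquad
\Op[\ham_t]=\tfrac12\,\hat z\cdot H_t\hat z\ ,\qquad
\hat z=\begin{pmatrix}-\ui\veps\nabla_x\\ x\end{pmatrix},
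\end{equation}
on $\R^n$. Here $\veps>0$, the symmetric matrix $H_t\in\C^{2n\times 2n}$ is continuous in $t$, and $\Op[\ham_t]$ is the Weyl quantisation of $\ham_t(z)=\frac12z\cdot H_tz$. No sign is imposed on $\Im H_t$. The dot always denotes the bilinear product. The classical flow is given by
\[
\dot S_t=\Omega H_tS_t\ ,\qquad S_0=\Id_{2n}\ ,\qquad
\Omega=\begin{pmatrix}0&-\Id_n\\ \Id_n&0\end{pmatrix}.
\]

Gaussian solutions of \eqref{eq:schro} were analysed by Graefe and Schubert \cite{GS12}. For the excited wavepackets $\varphi_\alpha(Z_0)$, $\alpha\in\N_0^n$, of a normalised Lagrangian frame $Z_0$, the problem was solved by Lasser, Schubert and Troppmann \cite[Theorem~4.5]{LST18}; see also \cite{Tro17}, and \cite{Arn22,CESG22} for applications. They renormalise the transported frame to $Z_t=S_tZ_0N_t$ and find the solution
\begin{equation}\label{eq:intro}
\psi(t)=\frac{\ue^{\beta_t}}{\sqrt{\alpha!}}\,r_\alpha\big(N_tA^\dagger(Z_t);M_t\big)\varphi_0(Z_t)\ ,\qquad
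M_t=\tfrac14(S_t\bar Z_0)^TG_t(S_t\bar Z_0)\ ,
\end{equation}
where $A^\dagger(Z_t)$ and $G_t$ are the raising operator and the metric of $Z_t$, the number $\beta_t$ measures gain or loss, and the $r_\alpha$ are polynomials of Hermite type. Their proof first propagates the ladder operators, by Weyl calculus, and the ground state. It then projects onto a Lagrangian subspace and its conjugate to split the evolved raising operator, commutes the lowering parts to the right, and finally identifies the resulting matrices with $N_t$ and $M_t$.

We work instead with the Gaussian $g(Z,z)$ of frame $Z$ and complex centre $z\in\C^{2n}$. One formula for its derivative, used along two curves, shows that $g(S_tZ_0,S_tz)$ solves \eqref{eq:schro} and that, for normalised $Z$,
\begin{equation}\label{eq:intro2}
g(Z,z)=\ue^{-\frac{1}{4\veps}z\cdot Gz}\,\ue^{c\cdot A^\dagger(Z)}\varphi_0(Z)\ ,\qquad c=\tfrac{\ui}{\sqrt{2\veps}}\,Z^T\Omega z\ .
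\end{equation}
For $Z=Z_t$ and $z=\sqrt{\veps/2}\,S_t\bar Z_0w$ the two exponents are $-\frac12w\cdot M_tw$ and $w\cdot N_tA^\dagger(Z_t)$. Taking Taylor coefficients in $w\in\C^n$ gives \eqref{eq:intro}. Thus no operator has to be propagated, decomposed or normally ordered, no projections are needed, and $M_t$ appears directly in its final form.

The ingredients have a long history. Gaussians with complex centres and their motion along complex trajectories are treated in \cite{HHL88}, \cite[\S3]{GS12} and \cite{Vio18}. For real $z$, formula \eqref{eq:intro2} is Glauber's expansion of a coherent state \cite{Gla63}. For $z$ in the range of $\bar Z$ it is the generating function of the wavepackets \cite{Hag15,Ohs19}, which Dietert, Keller and Troppmann \cite{DKT17} extended to wavepackets built from two frames, starting from their polynomial recursion. Obtaining oscillator amplitudes from Gaussian generating functions goes back at least to Husimi \cite{Hus53} and is common in quantum optics \cite{Huh20,YMQ22}. Our contribution is the observation that \eqref{eq:intro2}, written with the metric and for arbitrary complex $z$, turns \eqref{eq:intro} into a substitution. The proof uses none of the cited results.

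Section~\ref{sec:frames} fixes the notation for Lagrangian frames, and Section~\ref{sec:coh} proves \eqref{eq:intro2}. Section~\ref{sec:time} contains the main result, Theorem~\ref{thm:main}. What follows that theorem is supplementary: the position representation, general centres, an example in Section~\ref{sec:ex}, and an appendix on uniqueness for \eqref{eq:schro} without a sign condition.

\section{Lagrangian frames}\label{sec:frames}

We use the conventions of \cite{LST18}. Phase space points are written $z=(p,q)$, so that $z\cdot\Omega z'=q\cdot p'-p\cdot q'$.

\begin{Def}[Frames and metric]
A matrix $Z\in\C^{2n\times n}$ is a {\em positive Lagrangian frame} if
\[
Z^T\Omega Z=0\quad\text{and}\quad \tfrac1{2\ui}Z^*\Omega Z>0\ .
\]
Its range is then a {\em positive Lagrangian subspace}. If $Z^*\Omega Z=2\ui\,\Id_n$, the frame is {\em normalised}, and $G=\Omega^T\Re(ZZ^*)\Omega$ is its {\em symplectic metric}.
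\end{Def}

In terms of the upper and lower blocks $P$ and $Q$ of $Z$, the two conditions read $Q^TP=P^TQ$ and $\frac1{2\ui}(Q^*P-P^*Q)>0$. Hence $Q$ is invertible, $B=PQ^{-1}$ is symmetric, and
\begin{equation}\label{eq:B}
Q^*(\Im B)Q=\tfrac1{2\ui}Z^*\Omega Z>0\ .
\end{equation}
The metric of a normalised frame satisfies
\begin{equation}\label{eq:G}
z\cdot Gz=(Z^T\Omega z)\cdot(Z^*\Omega z)\quad\text{for } z\in\C^{2n}\ ,\qquad G^{-1}=\Re(ZZ^*)\ .
\end{equation}
The first identity holds because $R=\Re(ZZ^*)$ is the symmetric part of $ZZ^*$. For the second, the conditions on $Z$ say that $X=(\Re Z,-\Im Z)$ is symplectic, $X^T\Omega X=\Omega$. Then $R=XX^T$ is symplectic too, and $GR=\Omega^TR\Omega R=\Id_{2n}$.

\section{Coherent states and raising operators}\label{sec:coh}

\subsection{Complex centres}

For a positive Lagrangian frame $Z$ and $z=(p,q)\in\C^{2n}$ we set
\begin{equation}\label{eq:g}
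g(Z,z;x)=(\pi\veps)^{-n/4}(\det Q)^{-1/2}\,\ue^{\frac{\ui}{\veps}\Phi}\ ,\qquad
\Phi=\tfrac12(x-q)\cdot B(x-q)+p\cdot(x-\tfrac12q)\ .
\end{equation}
By \eqref{eq:B} this is a Schwartz function of $x\in\R^n$. Along curves of frames the square root is chosen continuously.

\begin{lem}[Derivatives]\label{lem:der}
Let $g=g(Z,z)$ and $y=Q^{-1}(x-q)$. Then
\begin{equation}\label{eq:dx}
\hat z\,g=(z+Zy)\,g\ ,
\end{equation}
and along any differentiable curve of positive Lagrangian frames and centres
\begin{equation}\label{eq:dt}
\dot g=\Big(-\tfrac12\tr(\dot QQ^{-1})+\tfrac{\ui}{\veps}\big(\tfrac12Zy\cdot\Omega\dot Zy+Zy\cdot\Omega\dot z+\tfrac12z\cdot\Omega\dot z\big)\Big)\,g\ .
\end{equation}
\end{lem}

\begin{proof}
We have $\nabla_x\Phi=p+Py$ and $x=q+Qy$, which is \eqref{eq:dx}. The trace in \eqref{eq:dt} is the logarithmic derivative of $(\det Q)^{-1/2}$. The other three terms are those of
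\[
\dot\Phi=\tfrac12\,y\cdot Q^T\dot BQy+(Qy\cdot\dot p-Py\cdot\dot q)+\tfrac12(q\cdot\dot p-p\cdot\dot q)\ ,
\]
since $Q^T\dot BQ=Q^T(\dot P-B\dot Q)=Q^T\dot P-P^T\dot Q=Z^T\Omega\dot Z$.
\end{proof}

\subsection{Expansion in wavepackets}

\begin{Def}[Hagedorn wavepackets]
For a normalised Lagrangian frame $Z$ and $\alpha\in\N_0^n$ let
\[
A^\dagger(Z)=\frac{-\ui}{\sqrt{2\veps}}\,Z^*\Omega\hat z\ ,\qquad
\varphi_0(Z)=g(Z,0)\ ,\qquad
\varphi_\alpha(Z)=\frac1{\sqrt{\alpha!}}\,A^\dagger(Z)^\alpha\varphi_0(Z)\ .
\]
\end{Def}

The $n$ components of $A^\dagger(Z)$ commute, because $[\hat z_j,\hat z_k]=\ui\veps\Omega_{jk}$ and $Z^*\Omega\bar Z=0$. Our first use of Lemma~\ref{lem:der} moves the centre along a ray.

\begin{prop}[Coherent state expansion]\label{prop:exp}
Let $Z$ be a normalised Lagrangian frame with metric $G$, and let $z\in\C^{2n}$. Then, pointwise in $x$,
\[
g(Z,z)=\ue^{-\frac1{4\veps}z\cdot Gz}\sum_{k=0}^\infty\frac1{k!}\big(c\cdot A^\dagger(Z)\big)^k\varphi_0(Z)\ ,\qquad
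c=\frac{\ui}{\sqrt{2\veps}}\,Z^T\Omega z\ .
\]
\end{prop}

\begin{proof}
Let $g_s=g(Z,sz)$ and $y=Q^{-1}(x-sq)$. By \eqref{eq:dt}, $\pa_sg_s=\frac\ui\veps(Zy\cdot\Omega z)g_s$. By \eqref{eq:dx}, \eqref{eq:G} and $Z^*\Omega Z=2\ui\,\Id_n$,
\[
c\cdot A^\dagger(Z)\,g_s=\tfrac1{2\veps}(Z^T\Omega z)\cdot Z^*\Omega(sz+Zy)\,g_s
=\big(\tfrac s{2\veps}\,z\cdot Gz+\tfrac\ui\veps\,Zy\cdot\Omega z\big)g_s\ .
\]
So $f_s=\ue^{\frac{s^2}{4\veps}z\cdot Gz}g_s$ satisfies $\pa_sf_s=c\cdot A^\dagger(Z)f_s$, and therefore $\pa_s^kf_s=(c\cdot A^\dagger(Z))^kf_s$. As $f_s(x)$ is entire in $s$, we may evaluate its Taylor series about $s=0$ at $s=1$.
\end{proof}

\section{Time evolution}\label{sec:time}

Differentiation shows that $S_t^T\Omega S_t=\Omega$. We fix a normalised Lagrangian frame $Z_0$ and assume, as in \cite{LST18}, that the range $L_t$ of $W_t=S_tZ_0$ is positive for $t\in[0,T[$. Then
\[
N_t=\big(\tfrac1{2\ui}W_t^*\Omega W_t\big)^{-1/2}
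\]
is the only Hermitian positive definite matrix for which $Z_t=S_tZ_0N_t$ is normalised. With the metric $G_t$ of $Z_t$ we define
\[
\beta_t=\tfrac14\int_0^t\tr(G_\tau^{-1}\Im H_\tau)\,d\tau\ ,\qquad
M_t=\tfrac14(S_t\bar Z_0)^TG_t(S_t\bar Z_0)\ .
\]

\subsection{Propagation of coherent states}

Our second use of Lemma~\ref{lem:der} moves both frame and centre with the classical flow.

\begin{prop}[Gaussian solutions]\label{prop:coh}
For every $z_0\in\C^{2n}$, the function $g(W_t,S_tz_0)$ solves \eqref{eq:schro} on $[0,T[$ and equals $\ue^{\beta_t}g(Z_t,S_tz_0)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:der} to $(Z,z)=(W_t,S_tz_0)$ and put $\zeta=z+Zy$. Since $\Omega\dot Z=-H_tZ$ and $\Omega\dot z=-H_tz$, equation \eqref{eq:dt} becomes
\[
\ui\veps\dot g=\big(\tfrac12\zeta\cdot H_t\zeta-\tfrac{\ui\veps}2\tr(\dot QQ^{-1})\big)g\ .
\]
By \eqref{eq:dx} and the product rule, $\Op[\ham_t]g=\frac12\hat z\cdot(H_t\zeta\,g)$ has the same value. Indeed, the upper half of $H_t\zeta=-\Omega(\dot z+\dot Zy)$ is $\dot q+\dot Qy$, whose divergence in $x$ is $\tr(\dot QQ^{-1})$.

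Next, \eqref{eq:g} gives $g(W_t,z)=(\det N_t)^{1/2}g(Z_t,z)$. From $\pa_t(N_t^{-2})=-W_t^*(\Im H_t)W_t$ we get
\[
\pa_t\log(\det N_t)^{1/2}=-\tfrac14\tr\big(N_t^2\,\pa_t(N_t^{-2})\big)=\tfrac14\tr(Z_tZ_t^*\Im H_t)=\dot\beta_t\ ,
\]
because only the symmetric part $G_t^{-1}$ of $Z_tZ_t^*$ contributes to the trace. Since $N_0=\Id_n$, it follows that $(\det N_t)^{1/2}=\ue^{\beta_t}$.
\end{proof}

\subsection{Propagation of excited states}

We can now prove \cite[Theorem~4.5]{LST18}, where the polynomials $r_\alpha(\,\cdot\,;M_t)$ are called $q_\alpha$.

\begin{thm}[Evolution of excited states]\label{thm:main}
For symmetric $M\in\C^{n\times n}$ define polynomials $r_\alpha=r_\alpha(x;M)$, $\alpha\in\N_0^n$, by
\begin{equation}\label{eq:rec}
r_0=1\ ,\qquad r_{\alpha+e_j}=x_jr_\alpha-e_j\cdot M\nabla r_\alpha\ ,\qquad j=1,\dots,n\ .
\end{equation}
If $L_t$ is positive for $t\in[0,T[$, then for every $\alpha\in\N_0^n$
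\[
\varphi_\alpha(t)=\frac{\ue^{\beta_t}}{\sqrt{\alpha!}}\,r_\alpha\big(N_tA^\dagger(Z_t);M_t\big)\varphi_0(Z_t)
\]
solves \eqref{eq:schro} on $[0,T[$ with $\varphi_\alpha(0)=\varphi_\alpha(Z_0)$.
\end{thm}

\begin{proof}
The function $E=\ue^{w\cdot x-\frac12w\cdot Mw}$ satisfies $\nabla_wE=(x-M\nabla_x)E$. Its derivatives at $w=0$ therefore obey \eqref{eq:rec}, that is,
\begin{equation}\label{eq:gen}
\ue^{w\cdot x-\frac12w\cdot Mw}=\sum_{\alpha\in\N_0^n}\frac{w^\alpha}{\alpha!}\,r_\alpha(x;M)\ .
\end{equation}
For $w\in\C^n$ take the centre $z=\sqrt{\veps/2}\,S_t\bar Z_0w$. By the symplecticity of $S_t$ and the definition of $M_t$,
\[
\tfrac{\ui}{\sqrt{2\veps}}\,Z_t^T\Omega z=\tfrac\ui2N_t^TZ_0^T\Omega\bar Z_0w=N_t^Tw\ ,\qquad
\tfrac1{4\veps}\,z\cdot G_tz=\tfrac12\,w\cdot M_tw\ .
\]
Hence Propositions~\ref{prop:coh} and \ref{prop:exp} show that
\begin{equation}\label{eq:F}
F_t(w):=g(W_t,z)=\ue^{\beta_t}\,\ue^{-\frac12w\cdot M_tw}\sum_{k=0}^\infty\frac1{k!}\big(w\cdot N_tA^\dagger(Z_t)\big)^k\varphi_0(Z_t)
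\end{equation}
solves \eqref{eq:schro} for every $w$. The $k$th summand is homogeneous of degree $k$ in $w$, so comparison with \eqref{eq:gen} gives $\pa_w^\alpha F_t(0)=\sqrt{\alpha!}\,\varphi_\alpha(t)$.

By \eqref{eq:g}, $F_t$ is the exponential of a quadratic polynomial in $(x,w)$ whose coefficients are $C^1$ in $t$. We may thus differentiate \eqref{eq:schro} with respect to $w$. So $\varphi_\alpha(t)$ is a solution, and by \eqref{eq:B} it is $C^1$ in $t$ with values in Schwartz space. Finally, $\beta_0=0$ and $N_0=\Id_n$, while $M_0=0$ by \eqref{eq:G} and $Z_0^*\Omega\bar Z_0=0$. Since $r_\alpha(x;0)=x^\alpha$, the initial value is $\varphi_\alpha(Z_0)$.
\end{proof}

The same generating function gives the position representation \cite[Corollary~4.6]{LST18}.

\begin{cor}[Position representation]\label{cor:pos}
Let $Q_t$ be the lower block of $Z_t$ and $\widetilde M_t=M_t+N_tQ_t^{-1}\bar Q_t\bar N_t$. Then
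\[
\varphi_\alpha(t;x)=\frac{\ue^{\beta_t}}{\sqrt{\alpha!}}\,r_\alpha\Big(\sqrt{\tfrac2\veps}\,N_tQ_t^{-1}x;\widetilde M_t\Big)\varphi_0(Z_t;x)\ .
\]
\end{cor}

\begin{proof}
By \eqref{eq:B} the matrix $Q_tQ_t^*$ is real, so $Q_t^{-1}\bar Q_t$ and $\widetilde M_t$ are symmetric. Expanding the square in \eqref{eq:g} gives
\begin{equation}\label{eq:ratio}
g(Z,z)=\ue^{\frac\ui\veps(p-Bq)\cdot(x-\frac12q)}g(Z,0)\ ,\qquad p-Bq=Q^{-T}Z^T\Omega z\ .
\end{equation}
For $Z=Z_t$ and $z=\sqrt{\veps/2}\,\bar Z_tv$ we have $c=v$ and $z\cdot G_tz=0$ in Proposition~\ref{prop:exp}. Therefore
\[
\sum_{k=0}^\infty\frac1{k!}\big(v\cdot A^\dagger(Z_t)\big)^k\varphi_0(Z_t)
=\ue^{\sqrt{2/\veps}\,v\cdot Q_t^{-1}x-\frac12v\cdot Q_t^{-1}\bar Q_tv}\varphi_0(Z_t)\ .
\]
We insert this in \eqref{eq:F} with $v=N_t^Tw=\bar N_tw$ and use \eqref{eq:gen}.
\end{proof}

\subsection{Moving centres}

For $z=(p,q)\in\C^{2n}$ let $(T(z)\psi)(x)=\ue^{\frac\ui\veps p\cdot(x-\frac12q)}\psi(x-q)$, acting on entire functions. Directly from the definition, $T(z)g(Z,0)=g(Z,z)$ and
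\begin{equation}\label{eq:T}
T(z)\hat z=(\hat z-z)T(z)\ ,\qquad T(z)T(z')=\ue^{-\frac\ui{2\veps}z\cdot\Omega z'}\,T(z+z')\ .
\end{equation}
The wavepackets and the raising operator with real centre $z$ are
\[
\varphi_\alpha(Z,z)=\ue^{-\frac\ui{2\veps}p\cdot q}\,T(z)\varphi_\alpha(Z)\ ,\qquad
A^\dagger(Z,z)=\tfrac{-\ui}{\sqrt{2\veps}}\,Z^*\Omega(\hat z-z)\ .
\]
By positivity $L_t$ contains no real vector other than $0$, so $\C^{2n}=\R^{2n}\oplus L_t$ as real vector spaces. Given $z_0\in\R^{2n}$, there is thus exactly one $\mu_t\in\C^n$ for which
\[
z_t=(p_t,q_t):=S_tz_0+\sqrt{\veps/2}\;W_t\mu_t
\]
is real, and it is $C^1$ in $t$. The point $z_t$ is the projected centre of \cite{GS12,LST18}.

\begin{thm}[Evolution with a moving centre]\label{thm:centre}
Let $z_0\in\R^{2n}$ and $a_t=\int_0^t(p_\tau\cdot\dot q_\tau-\ham_\tau(z_\tau))\,d\tau$. Then
\[
\psi(t)=\frac{\ue^{\frac\ui\veps a_t+\beta_t}}{\sqrt{\alpha!}}\,r_\alpha\big(N_tA^\dagger(Z_t,z_t)+\mu_t;M_t\big)\varphi_0(Z_t,z_t)
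\]
solves \eqref{eq:schro} on $[0,T[$ with $\psi(0)=\varphi_\alpha(Z_0,z_0)$.
\end{thm}

\begin{proof}
For every $z\in\C^{2n}$, the function $T(S_tz_0)g(W_t,S_tz)=\ue^{-\frac\ui{2\veps}z_0\cdot\Omega z}g(W_t,S_t(z_0+z))$ is a solution by Proposition~\ref{prop:coh}. So is $T(S_tz_0)F_t(w)$, and hence $\ue^{-\frac\ui{2\veps}p_0\cdot q_0}T(S_tz_0)\varphi_\alpha(t)$, which has the required initial value. Moving $T(S_tz_0)$ to the right replaces $N_tA^\dagger(Z_t)$ by
\[
\tfrac{-\ui}{\sqrt{2\veps}}\,N_tZ_t^*\Omega(\hat z-S_tz_0)=N_tA^\dagger(Z_t,z_t)+\mu_t\ .
\]
By \eqref{eq:ratio}, translations by vectors of $L_t$ fix $\varphi_0(Z_t)$. So \eqref{eq:T} gives
\[
\ue^{-\frac\ui{2\veps}p_0\cdot q_0}T(S_tz_0)\varphi_0(Z_t)=\ue^{\frac\ui\veps b_t}\varphi_0(Z_t,z_t)\ ,\qquad
b_t=\tfrac12(p_t\cdot q_t-p_0\cdot q_0+z_t\cdot\Omega S_tz_0)\ .
\]
Both $\dot z_t-\Omega H_tz_t$ and $S_tz_0-z_t$ lie in the Lagrangian subspace $L_t$, whence
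\[
\pa_t(z_t\cdot\Omega S_tz_0)=(\dot z_t-\Omega H_tz_t)\cdot\Omega S_tz_0=(\dot z_t-\Omega H_tz_t)\cdot\Omega z_t
=p_t\cdot\dot q_t-\dot p_t\cdot q_t-2\ham_t(z_t)\ .
\]
Thus $\dot b_t=\dot a_t$, and $b_0=a_0=0$.
\end{proof}

In the arXiv version of \cite{LST18}, Theorem~4.9 states this formula without $\mu_t$. The shift vanishes if $z_0=0$ or if the Hamiltonian is real, but the next example shows that it is needed in general.

\section{Example}\label{sec:ex}

Let $n=1$ and $\ham(z)=-\frac\ui2q^2$, so that the evolution is multiplication by $\ue^{-tx^2/(2\veps)}$. For $Z_0=(\ui,1)^T$ we find
\[
S_t=\begin{pmatrix}1&\ui t\\0&1\end{pmatrix},\qquad N_t=Q_t=(1+t)^{-1/2}\ ,\qquad
G_t=\begin{pmatrix}(1+t)^{-1}&0\\0&1+t\end{pmatrix},\qquad M_t=\frac t{1+t}\ .
\]
Theorem~\ref{thm:main} gives, for instance,
\[
\varphi_2(t)=(1+t)^{-5/4}\Big(\varphi_2(Z_t)-\tfrac t{\sqrt2}\,\varphi_0(Z_t)\Big)\ .
\]
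In Corollary~\ref{cor:pos} we have $N_tQ_t^{-1}=\widetilde M_t=1$. The polynomial prefactor is constant in time, as it must be for a multiplication operator.

For $z_0=(0,1)$ we obtain $z_t=(0,(1+t)^{-1})$ and $\mu_t=-\sqrt{2/\veps}\;t/(1+t)$. By Theorem~\ref{thm:centre} the first excited state has the prefactor
\[
\sqrt{2/\veps}\,(x-q_t)+\mu_t=\sqrt{2/\veps}\,(x-1)\ .
\]
Its zero stays at $x=1$. Without $\mu_t$ the zero would move with $q_t$, which multiplication by a positive function cannot cause.

\appendix
\section{Uniqueness}

The solutions above are the only ones in $L^2(\R^n)$, whatever the sign of $\Im H_t$. We call a continuous map $\psi:[0,T[\,\to L^2(\R^n)$ a {\em weak solution} if $\ui\veps\pa_t\langle\chi,\psi(t)\rangle=\langle\Op[\bar\ham_t]\chi,\psi(t)\rangle$ for all Schwartz functions $\chi$, the inner product being antilinear in its first argument. The proof is the classical duality argument of Holmgren, with Gaussians as test functions.

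\begin{lem}[Uniqueness]
A weak solution with $\psi(0)=0$ vanishes on $[0,T[$.
\end{lem}

\begin{proof}
Let $T'<T$. By uniform continuity there is $\delta>0$ such that $\bar S_t\bar S_s^{-1}Z_0$ is a positive Lagrangian frame for all $s,t\in[0,T']$ with $|s-t|\le\delta$. Suppose that $\psi(t_0)=0$ and $t_0\le s\le\min(t_0+\delta,T')$. For $z=(p,0)$ with $p\in\R^n$, the first part of the proof of Proposition~\ref{prop:coh} shows that
\[
\chi(t)=g(\bar S_t\bar S_s^{-1}Z_0,\bar S_t\bar S_s^{-1}z)\ ,\qquad t\in[t_0,s]\ ,
\]
solves \eqref{eq:schro} with $\bar H_t$ in place of $H_t$. It is $C^1$ with values in Schwartz space, so the product rule applies and $\langle\chi(t),\psi(t)\rangle$ is constant, hence zero. Since $\chi(s)=\ue^{\frac\ui\veps p\cdot x}\varphi_0(Z_0)$, the Fourier transform of the integrable function $\overline{\varphi_0(Z_0)}\,\psi(s)$ vanishes. Thus $\psi(s)=0$, and finitely many such steps cover $[0,T']$.
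\end{proof}

\end{document}
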